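\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Nrd}{\mathrm{Nrd}}
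\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ur}{\mathrm{U}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tT}{\tilde{T}}

\begin{document}
\title[Harmonic forms and $\pf$-units]{Harmonic Forms on Hyperbolic Manifolds and Logarithms of $\pf$-Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier coefficients of harmonic Maass forms of weight one with dihedral shadows are logarithms of algebraic numbers. We will prove an analogous law in the topology of arithmetic hyperbolic $3$-manifolds, and of their counterparts over every number field with a complex place. The flux of a dihedral harmonic form through a chain bounding $(T_\pf-a_\pf)\gamma$ is an explicit multiple of the logarithm of a $\pf$-unit.
\end{abstract}

\maketitle

\section{Introduction}
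A newform $f$ of weight one occurs in two degrees of the coherent cohomology of a modular curve. The two occurrences are linked by a harmonic Maass form $\tilde f$ with $\xi\tilde f=f$, where $\xi$ is the operator of Bruinier and Funke \cite{BF04}. Whenever the Fourier coefficients of such a preimage have been determined, they have turned out to be logarithms of algebraic numbers. For Eisenstein series this goes back to Kudla, Rapoport and Yang \cite{KRY99}. In \cite{Li17}, Li integrated a theta kernel over $\mathrm{O}(1,1)$ and obtained preimages of Hecke's Eisenstein series, with coefficients $\sum\mathrm{sgn}(x_1)\log|x_1/x_2|$. Dihedral cusp forms were treated by Duke and Li \cite{DL15}, Ehlen \cite{Eh17}, Viazovska \cite{Vi19}, and Charollois and Li \cite{CL20}.

These logarithms can be read as derivatives of Hecke eigenvalues. Li's coefficient is the derivative at $s=0$ of $\sum\mathrm{sgn}(x_1)|x_1/x_2|^s$. For a cusp form $f$, the $p$-th coefficient of $\tilde f$ should be the logarithm of a $p$-unit in the field cut out by the adjoint representation, up to the logarithm of a unit. Darmon, Lauder and Rotger \cite{DLR15} found the same pattern in generalized $p$-adic eigenforms, where it comes from a first order deformation. One would like to know whether the archimedean law is peculiar to weight one, or holds whenever a system of Hecke eigenvalues occurs in several degrees.

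The basic example of this situation in singular cohomology is an arithmetic hyperbolic $3$-manifold $Y$ over a number field $K$. Here a harmonic $1$-form $\omega$ and its Hodge dual $*\omega$ have the same eigenvalues $a_\pf$. If the periods of $\omega$ are algebraic, then the conjecture of Prasanna and Venkatesh \cite{PV21} predicts that those of $*\omega$ are algebraic multiples of a single regulator. That number is the analogue of the Petersson norm of $f$. As far as we know, no analogue of the coefficients of $\tilde f$ has been identified.

In this note, we will define one and compute it for dihedral forms. Let $\gamma$ be a $1$-cycle in the same Hecke eigenspace as $\omega$. Then $(T_\pf-a_\pf)\gamma$ bounds a $2$-chain $S$, and the flux $\int_S*\omega$ is well defined modulo the periods of $*\omega$. Suppose that $\omega$ is attached to a Hecke character $\psi$ of a quadratic extension $L/K$, and that $\pf$ splits as $\Pf\Pf^\sigma$. Write $\psi(\Pf)=e^{i\theta}$, so that $a_\pf=2\sqrt{\Np}\cos\theta$. We will show that, for one of the two orientations of hyperbolic space,
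\begin{equation}\label{eq:intro}
\int_S*\omega\equiv-2\sqrt{\Np}\,\sin\theta\cdot\frac{\log|u_\Pf|}{h}\cdot\int_\gamma\omega\pmod{\Qbar\log|\varepsilon|}.
\end{equation}
Here $u_\Pf\in L$ has relative norm $1$ and generates $(\Pf/\Pf^\sigma)^h$, and $\varepsilon$ is a unit of relative norm $1$ and infinite order. Absolute values are taken above the complex place of $K$. At inert primes the flux is congruent to $0$.

For example, let $\omega$ be the base change to an imaginary quadratic field $K$ of an elliptic curve over $\Qb$ with complex multiplication by $M\neq K$. Let $p$ be a prime of good reduction that splits completely in $KM$. Then the factor in front of $\int_\gamma\omega$ is
$$
\pm\frac{\sqrt{4p-a_p^2}}{2h}\,\log\left|\frac{\lambda}{\lambda'}\right|,
$$
where $\lambda$ generates the $h$-th power of a prime above $p$ in the real quadratic subfield of $KM$. These are the logarithms that appear in \cite{CL20}.

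The general statement allows any number of complex places. It implies that the Hecke translates of a single cycle have infinitely many linearly independent Abel--Jacobi invariants. Our method needs $\omega$ to be dihedral. In particular, it does not settle the conjecture of \cite{DL15} for exotic forms of weight one, and for general $\omega$ we can only offer an expectation (Remark \ref{rmk:general}).

The idea of the proof is as follows. As in \cite{Li17, CL20}, the form $\omega$ is the integral of a theta kernel over a one-dimensional group, here a circle $C$. The kernel is a closed $2$-form on $Y\times C$, on which $T_\pf$ acts through two rotations of $C$. Stokes' theorem would give \eqref{eq:intro} if the kernel had a primitive modulo $\Qbar$ on which $T_\pf$ acted in the same way. To find it, we will extend the kernel to one of Anderson's holomorphic theta forms \cite{An83} on a unitary Shimura variety. There every $1$-cycle bounds, so the primitive is unique and equivariance is automatic. Embeddings of hyperbolic manifolds into unitary Shimura varieties have been used before to study Betti numbers \cite{RV93} and Chern--Simons invariants \cite{Re96}. We will define the fluxes in Section \ref{sec:flux}, construct the kernels in Section \ref{sec:kernels}, and obtain the formula in Theorem \ref{thm:main} in the last section.

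\section{Harmonic Forms and Their Fluxes}\label{sec:flux}
In this section, we will attach a number $a'_\pf$ to any cohomological cusp form, and collect two facts about dihedral forms. All chains are smooth and have coefficients in $\Qbar\subset\Cb$. A closed form is called \emph{algebraic} if its periods lie in $\Qbar$.

Let $K$ be a number field with adele ring $\Ab$ and $r\ge1$ complex places. We index the coordinates of $\Cb^r$ by these places $v$. Let $B$ be a quaternion algebra over $K$ that is ramified at all real places, and put $G=B^\times/K^\times$. For totally imaginary $K$ this includes $\PGL_2$. Fix a maximal compact subgroup $U_\infty\subset G(K_\infty)$. Then $G(K_\infty)/U_\infty$ is a product of $r$ hyperbolic $3$-spaces of curvature $-1$. We orient them, and write $*_v$ for the Hodge star in the factor $v$. For a neat compact open subgroup $U\subset G(\Ab_f)$, set
$$
Y=Y_U:=G(K)\backslash G(\Ab)/U_\infty U.
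$$

Let $\pi$ be an infinite-dimensional cuspidal automorphic representation of $G(\Ab)$ that is cohomological for the trivial coefficient system. It is trivial at the real places, and is induced from $(z/|z|,\bar z/|z|)$ at the complex places. Let $\Hc^k$ be the space of $k$-forms of any level with coefficients in $\pi$. We will use the following standard facts (see \cite{Ha87, BW00}). The forms in $\Hc^k$ are closed and coclosed. They map isomorphically onto a direct summand of $\varinjlim H^k(Y_U,\Cb)$, which is cut out by Hecke operators and defined over $\Qbar$. Furthermore,
$$
\Hc^r\cong\pi_f,\qquad\Hc^{r+1}=\bigoplus_v*_v\Hc^r.
$$
Denote by $\Hc^k_\alg$ the algebraic forms in $\Hc^k$. By a \emph{$\pi$-cycle} we mean an $r$-cycle on $Y_U$ whose class lies in the summand of homology dual to $(\Hc^r_\alg)^U$.

By Schur's lemma, the $G(\Ab_f)$-maps $\Hc^r\to\Hc^{r+1}$ are the operators $*_e:=\sum_ve_v*_v$ with $e\in\Cb^r$. Hence
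$$
\Ec:=\{e\in\Cb^r:*_e\Hc^r_\alg\subset\Hc^{r+1}_\alg\}
$$
is a $\Qbar$-structure on $\Cb^r$, and $\Hc^{r+1}_\alg=\Hc^r_\alg\otimes\Ec$. Let $\Lambda_\pi:=\{s\in\Cb^r:\Ec\cdot s\subset\Qbar\}$ be the dual $\Qbar$-structure. It is spanned by the vectors of periods of $(*_v\omega)_v$ for $\omega\in\Hc^r_\alg$.

Call a prime $\pf$ \emph{good} if $B_\pf$ is split and $\pi_\pf$ is unramified, and fix a subgroup $U_\pf\cong\PGL_2(\Oc_\pf)$ for each such prime. When $U=U_\pf U^\pf$, the Hecke correspondence $T_\pf$ of degree $\Np+1$ acts on forms and on chains, and equals its own transpose. Let $a_\pf$ be its eigenvalue on $\pi$.

\begin{prop}\label{prop:flux}
For every good prime $\pf$, there is a unique $a'_\pf\in\Cb^r/\Lambda_\pi$ with the following property. For every level $U=U_\pf U^\pf$, every $\omega\in\Hc^r_\alg$ and $\pi$-cycle $\gamma$ of this level, and every chain $S$ with $\partial S=(T_\pf-a_\pf)\gamma$, we have
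\begin{equation}\label{eq:flux}
\left(\int_S*_v\omega\right)_v\equiv a'_\pf\int_\gamma\omega\pmod{\Lambda_\pi}.
\end{equation}
\end{prop}

\begin{proof}
Adding a cycle to $S$ changes the left side by an element of $\Lambda_\pi$. If we add $\partial R$ to $\gamma$, we can add $(T_\pf-a_\pf)R$ to $S$. This changes nothing, because $T_\pf-a_\pf$ kills $*_v\omega$. So the left side defines a linear map
$$
(\Hc^r_\alg)^U\to(\Hc^r_\alg)^U\otimes_{\Qbar}(\Cb^r/\Lambda_\pi).
$$
The coverings $Y_{U'}\to Y_U$ given by elements of $G(\Ab_f^\pf)$ commute with $T_\pf$ on chains. Thus these maps glue to a $G(\Ab_f^\pf)$-equivariant map on $(\Hc^r_\alg)^{U_\pf}$. That module is admissible and absolutely irreducible, so the map is $\omega\mapsto\omega\otimes a'_\pf$ for a unique $a'_\pf$.
\end{proof}

From now on, $\pi$ is \emph{dihedral}. This means that its Jacquet--Langlands transfer is induced from a unitary Hecke character $\psi$ of a quadratic extension $L/K$. Let $\sigma$ and $\chi$ be the involution and the quadratic character of $L/K$. The central character is trivial, so $\psi|_{\Ab^\times}=\chi$ and $\psi\circ\sigma=\psi^{-1}$. Cuspidality gives $\psi^2\ne1$. At any place where $B$ ramifies, the transfer is a discrete series. So this place does not split in $L$, and the local component of $\psi^2$ there is non-trivial. In particular, $L$ is totally imaginary and embeds into $B$. At a good prime, $L/K$ and $\psi$ are unramified. We have $a_\pf=0$ if $\pf$ is inert, and
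$$
a_\pf=\sqrt{\Np}\,(\psi(\Pf)+\psi(\Pf^\sigma))\quad\text{if }\pf=\Pf\Pf^\sigma.
$$
Finally, $\psi_\infty(x)=\prod_{\iota\in\Phi}\iota(x)/|\iota(x)|$ for a set $\Phi$ containing one embedding of $L$ for each archimedean place.

\begin{prop}\label{prop:inpi}
Let $f$ be a smooth, $U_\infty$-finite function on $G(K)\backslash G(\Ab)/U$ of uniform moderate growth. If $T_\pf f=a_\pf f$ for almost all $\pf$ that split in $L$, then $f\in\pi$.
\end{prop}

\begin{proof}
Let $\pi'$ be a representation of $\PGL_2(\Ab)$ that is either cuspidal or induced from a unitary Hecke character. Suppose that it has the eigenvalue $a_\pf$ at almost all split primes. At these primes, $L(s,\pi'\times\pi)$ and $L(s,\pi\times\pi)$ have the same Euler factors. The two products over the inert primes converge absolutely at $s=1$, since $a_\pf=0$ there and Satake parameters are at most $\Np^{1/4}$. So $L(s,\pi'\times\pi)$ has a pole at $s=1$, and $\pi'$ is the transfer of $\pi$. In particular, it is cuspidal.

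Suppose that $G=\PGL_2$, and let $f_N$ be the constant term of $f$. For fixed $g$, the function $k(y)=|y|^{-1/2}f_N(\mathrm{diag}(y,1)g)$ on $K^\times\backslash\Ab^\times$ satisfies
$$
k(y\varpi_\pf)+k(y\varpi_\pf^{-1})=(\psi(\Pf)+\psi(\Pf^\sigma))k(y)
$$
for all split $\pf$ outside a finite set. The continuous solutions of this system form a closed, translation invariant space, and $K^\times\backslash\Ab^\times$ is the product of $\Rb$ and a compact group. If $k\neq0$, then Schwartz's theorem on mean periodic functions \cite{Sc47} shows that some quasi-character is a solution. It is unitary because $|\psi(\Pf)|=1$, which contradicts the first paragraph. So $f$ is cuspidal, and hence rapidly decreasing \cite[\S I.2]{MW95}.

For every $G$, we can therefore expand $f$ in the discrete spectrum. Characters do not occur, since $|a_\pf|<\Np+1$. The claim follows from the first paragraph and multiplicity one.
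\end{proof}

Let $Z$ be the torus of norm one elements of $L$, and $\Oc^1\subset Z(K)$ its group of units. Choose a place $w$ of $L$ above each complex place $v$, and define
$$
\log:Z(K_\infty)\to\Rb^r,\qquad z\mapsto(\log|z_w|)_v,
$$
with the ordinary absolute value on $\Cb$. By Dirichlet's theorem, $\log\Oc^1$ is a lattice. Let $h$ be the class number of $Z$. For a good split prime $\pf=\Pf\Pf^\sigma$, choose a generator $u_\Pf\in Z(K)$ of $(\Pf/\Pf^\sigma)^h$, and set
\begin{equation}\label{eq:b}
x_\Pf:=\frac1h\log u_\Pf,\qquad b_\pf:=\sqrt{\Np}\,(\psi(\Pf)-\psi(\Pf^\sigma))\,x_\Pf.
\end{equation}

\begin{prop}\label{prop:trans}
Let $P_0$ be an infinite set of good primes lying above distinct rational primes that split completely in $L$.
\begin{enumerate}
\item The $b_\pf$ with $\pf\in P_0$ are linearly independent over $\Qbar$ modulo $\Qbar\log\Oc^1$.
\item If $\xi\in\Cb^r$ satisfies $\xi\cdot b_\pf\in\Qbar$ for all $\pf\in P_0$, then $\xi=0$.
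\end{enumerate}
\end{prop}

\begin{proof}
Let $\pf\in P_0$. As $\iota$ runs over the embeddings of $L$, the ideals generated by the $\iota(\Pf)$ in the Galois closure are pairwise coprime. Up to sign, the divisor of $\psi(\Pf)^2$ is $\sum_{\iota\in\Phi}(\iota\Pf-\bar\iota\Pf)\neq0$. Hence $\psi(\Pf)\ne\psi(\Pf^\sigma)$. Similarly, the numbers $|u_{\Pf,w}|^2$ for the different pairs $(\pf,v)$ have non-zero divisors with disjoint supports. By Baker's theorem \cite{Ba75}, the coordinates $x_{\Pf,v}$ are then linearly independent over $\Qbar$ modulo the span of $1$ and the logarithms of units. This proves (1).

For (2), put $c_\pf=\xi\cdot x_\Pf\in\Qbar$. Write $z_0-\xi\cdot z=\sum_{k=1}^d\theta_kn_k(z_0,z)$, where the $\theta_k\in\Cb$ are linearly independent over $\Qbar$ and the $n_k$ are linear forms over $\Qbar$. The points $(n_k(c_\pf,x_\Pf))_k$ lie on the hyperplane $\sum\theta_kz_k=0$, which meets $\Qbar^d$ only in $0$. By a theorem of Roy \cite{Ro92}, the points of such a subspace whose coordinates are $\Qbar$-combinations of $1$ and logarithms of algebraic numbers form a finite-dimensional $\Qbar$-vector space. But if $\xi\neq0$, then some $n_k$ depends on $z$, and the numbers $n_k(c_\pf,x_\Pf)$ are linearly independent by the previous paragraph.
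\end{proof}

\section{Some Theta Kernels}\label{sec:kernels}
In this section, we will realize $\pi$ as a theta lift from $\Ur(1)$ to $\Ur(2)$, and study the kernel of this lift on a larger unitary group.

\subsection{Theta Lift from $\Ur(1)$ to $\Ur(2)$}
The character $\psi|\cdot|^{1/2}$ is algebraic, so $\Phi$ is induced from a CM type on a CM subfield of $L$ \cite{We56}. Let $M$ be the smallest such subfield, $\Phi_M$ its type, and $F$ its maximal totally real subfield. Since $\Phi\sigma=\overline\Phi$, the involution $\sigma$ preserves $M$. No non-trivial automorphism preserves a primitive type, so $\sigma$ acts on $M$ as complex conjugation. Thus $F\subset K$ and $L=K\otimes_FM$. Put $m=[K:F]\ge2$.

Choose a Hecke character $\mu$ of $M$ that restricts to the quadratic character of $M/F$ and has $\mu_\infty(x)=\prod_{\iota\in\Phi_M}\iota(x)/|\iota(x)|$. Then $\psi/(\mu\circ\mathrm{N}_{L/M})$ is trivial on $\Ab^\times$ and at infinity. So it equals $\kappa(x/x^\sigma)$ for a character $\kappa$ of $Z(K)\backslash Z(\Ab)$ of finite order.

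Embed $L$ into $B$. Let $V$ be $B$, viewed as a hermitian plane over $L$ with $\langle x,x\rangle=\Nrd(x)$. Its unitary group is
$$
H=\{(b,z)\in B^\times\times L^\times:\Nrd(b)=\mathrm{N}_{L/K}(z)\}/K^\times,
$$
acting by $x\mapsto zxb^{-1}$. The projection $\pr:H\to G$ has kernel $Z$, which is the center of $H$. On local points, it is surjective at the archimedean places and at the split primes. The Hasse norm theorem gives
\begin{equation}\label{eq:Hasse}
G(K)\cap\pr H(\Ab)=\pr H(K).
\end{equation}
Let $\tU_\infty\subset H(K_\infty)$ be the maximal compact subgroup above $U_\infty$. At a complex place, we identify $H(K_v)$ with $\GL(V_w)=\GL_2(\Cb)$ so that $\tU_v=\Ur(2)$. At a good split prime, we identify $H(K_\pf)$ with $\GL(V_\Pf)=\GL_2(K_\pf)$ so that $\GL_2(\Oc_\pf)$ maps onto $U_\pf$.

Let $W$ be $V$, viewed as a hermitian space of dimension $2m$ over $M$ with the form $\mathrm{tr}_{L/M}\langle\cdot,\cdot\rangle$. Put $\Gb=\Ur(W)$, so that $H(\Ab)\subset\Gb(\Ab_F)$. At a real place $\tau$ of $F$, the space $W_\tau$ is the orthogonal sum of the completions of $V$ above $\tau$. A real place of $K$ contributes a positive definite plane. A complex place contributes two isotropic planes $V_w$ and $V_{w^\sigma}$ in duality, on which $g\in\GL_2(\Cb)$ acts by $g$ and ${}^t\bar g^{-1}$. So the signatures $(p_\tau,q_\tau)$ satisfy
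\begin{equation}\label{eq:sign}
p_\tau\ge q_\tau,\qquad\sum_\tau q_\tau=2r.
\end{equation}

Fix a totally imaginary element $\delta\in M^\times$. Together with the standard additive character and $\mu$, it determines a Weil representation $\rho_\mu$ of $\Gb(\Ab_F)$ and a $\Gb(F)$-invariant theta functional $\theta$. We work on the space $\Pc\otimes\Sc$, where $\Pc=\bigotimes_\tau\Pc_\tau$ is the polynomial Fock space and $\Sc$ is the space of Schwartz functions on a Lagrangian over the finite adeles. The same $\delta$ and the character $\psi$ give a Weil representation $\rho_\psi$ of $H(\Ab)$ on the same space. We need the following properties (see \cite{GR91, Ku94, HKS96}, and \cite{KV78} for the last one).
\begin{enumerate}[(W1)]
\item The subspace $\Sc_\alg$ of $\Qbar$-valued functions is stable under $\rho_\mu$. Indeed, the explicit formulas only involve roots of unity, square roots of rational numbers, and values of $\mu$ on finite ideles.
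\item We have $\rho_\psi=\rho_\mu|_H\otimes(\kappa\circ\det)$. Indeed, the splitting is characterized by the character $\mu\circ\det_M$ on the Siegel Levi subgroup of the doubled group, and $\det_M=\mathrm{N}_{L/M}\circ\det_L$.
\item At a split prime, $\rho_\psi$ has a model on the Schwartz functions on $K_\pf^2$ in which $\rho_\psi(g)\varphi(x)=\psi_\Pf(\det g)|\det g|^{1/2}\varphi(xg)$.
\item For one choice of the sign of $\delta$ at $\tau$ and of the identification $M_\tau=\Cb$, we have $\Pc_\tau=\Cb[z_1,\dots,z_p,y_1,\dots,y_q]$ with the following action. The $z_i$ span the standard representation of $\Ur(p)$, and the $y_j$ span the dual of that of $\Ur(q)$. An element $(k_1,k_2)\in\Ur(p)\times\Ur(q)$ acts by the induced substitution times $\det k_2^{-1}$. A tangent vector $A\in\mathrm{Mat}_{p\times q}(\Cb)$ of the symmetric space acts by
$$
\sum_{i,j}A_{ij}z_iy_j-\sum_{i,j}\bar A_{ij}\frac{\partial^2}{\partial z_i\partial y_j}.
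$$
\end{enumerate}
We choose $\delta$ so that (W4) holds for every $\tau$.

At a good split prime, let $\tT_\pf$ and $\langle\varpi\rangle$ be the Hecke operators of $H(K_\pf)$ attached to $\mathrm{diag}(\varpi,1)$ and $\mathrm{diag}(\varpi,\varpi)$. If $\varphi$ is fixed by $\GL_2(\Oc_\pf)$, then the sum of $\varphi(xg)$ over the cosets defining $\tT_\pf$ is $\Np\,\varphi(x)+\varphi(\varpi x)$. By (W3), this says that
\begin{equation}\label{eq:localHecke}
\rho_\psi(\tT_\pf)\varphi=\sqrt{\Np}\,\big(\psi(\Pf)\varphi+\psi(\Pf^\sigma)\rho_\psi(\langle\varpi\rangle)\varphi\big).
\end{equation}
For $\Psi\in\Pc\otimes\Sc$, define a function $I(\Psi)$ on $G(K)\backslash G(\Ab)$ by
$$
I(\Psi)(\pr\,g):=\int_{Z(K)\backslash Z(\Ab)}\theta(\rho_\psi(zg)\Psi)\,dz,\qquad g\in H(\Ab),
$$
and by $0$ outside the open subgroup $G(K)\pr H(\Ab)$. This is consistent by \eqref{eq:Hasse}.

\begin{prop}\label{prop:lift}
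The map $I$ is non-zero and takes values in $\pi$.
\end{prop}

\begin{proof}
The second claim follows from \eqref{eq:localHecke} and Proposition \ref{prop:inpi}. For the first, use the trivial splitting character on the $\Ur(1)$ side. Then $I$ is the theta lift to $H$ of the character $\nu$ of $\Ur(1)$ with $\nu(x/x^\sigma)=\psi(x)^{\pm2}$, where the sign is a matter of convention. Its lift to the zero space vanishes, because $\nu\ne1$. Since $\dim V=2$, the criterion of \cite[Theorem 1.3(ii)]{GQT14} applies. It says that the lift is non-zero if $L(s,\psi^{\pm2})$ is finite and non-zero at $s=1$ and all local lifts are non-zero.

The condition on the $L$-function holds, since $\psi^2$ is unitary, non-trivial, and trivial on $\Ab^\times$. The local lift is non-zero wherever $B$ splits. At a real place of $K$, the constant polynomial is invariant by (W4). At a finite place where $B$ ramifies, the local component of $\nu$ is non-trivial, so it first occurs in the split tower in dimension $2$. The first occurrences in the two even towers add up to $4$ by the conservation relation \cite{SZ15}. Hence it also occurs for the anisotropic plane.
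\end{proof}

\subsection{Holomorphic Kernel}
Following \cite{An83}, we define $\Pc$-valued alternating forms on the tangent space by
$$
\zeta_j:=\sum_iz_i\,dA_{ij},\qquad\phi_\tau:=\zeta_1\wedge\dots\wedge\zeta_{q_\tau},\qquad\phi:=\bigwedge_\tau\phi_\tau.
$$
The form $\phi$ has degree $2r$. The form $\sum_j\zeta_jy_j$ is equivariant for the substitution action, and $y_1\wedge\dots\wedge y_q$ transforms by $\det k_2^{-1}$. So $\phi_\tau$ is equivariant for the action in (W4). It is also closed, because it does not involve the $y_j$ and $\sum_jy_j\zeta_j\wedge\phi_\tau=0$. Therefore, for $\varphi\in\Sc$, the function $g\mapsto\theta(\rho_\mu(g)(\phi\otimes\varphi))$ defines a closed $2r$-form $\theta(\varphi)$ on the Shimura variety $X$ of $\Gb$ of any neat level fixing $\varphi$. It depends equivariantly on $\varphi$.

The symmetric space of $H(K_v)$ is the product of hyperbolic space and a line with coordinate $s_v=\log|\det g|$.

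\begin{prop}\label{prop:phi}
The restriction of $\phi$ to the symmetric space of $H$ is a non-zero multiple of
\begin{equation}\label{eq:selfdual}
\bigwedge_v(ds_v\wedge\beta_v\pm i*_v\beta_v),
\end{equation}
where $\beta_v$ is a polynomial-valued $1$-form on the hyperbolic factor $v$, and the sign is determined by the orientation of this factor. Put $\beta=\bigwedge_v\beta_v$. Then for every good split prime $\pf_0$, there is a $\varphi\in\Sc_\alg$, fixed by $\GL_2(\Oc_{\pf_0})$ under $\rho_\psi$, such that $I(\beta\otimes\varphi)\ne0$.
\end{prop}

\begin{proof}
Take the diagonal and the antidiagonal in $V_w\oplus V_{w^\sigma}=\Cb^2\oplus\Cb^2$ as positive and negative planes. Then $\Ur(2)$ embeds diagonally into $\Ur(2)\times\Ur(2)$, and the tangent space of $H(K_v)$ is a hermitian $2\times2$ block of $A$. On this block,
$$
dA=\frac12\begin{pmatrix}ds+e_3&e_1-ie_2\\e_1+ie_2&ds-e_3\end{pmatrix},
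$$
where $e_1,e_2,e_3$ is an orthonormal coframe of hyperbolic space. For the orientation $e_1\wedge e_2\wedge e_3$, multiplying out gives $4\zeta_1\wedge\zeta_2=ds\wedge\beta_v+i*\beta_v$ with
$$
\beta_v=z_1^2(e_1-ie_2)-2z_1z_2e_3-z_2^2(e_1+ie_2).
$$
This proves the first claim.

The map $\pr$ is surjective at infinity and at $\pf_0$. By Proposition \ref{prop:lift}, the image of $I$ therefore contains a non-zero vector that is fixed by $U_{\pf_0}$ and has the minimal $U_\infty$-type of $\pi$. This type is trivial at the real places and three-dimensional at the complex places. We can write this vector as $I(\Psi)$, with $\Psi$ of the same type under $\tU_\infty\GL_2(\Oc_{\pf_0})$.

At a real place, the only invariant polynomials are the constants. At a complex place, the polynomials of bidegree $(a,b)$ in $(z,y)$ form the representation $\Sym^a\otimes(\Sym^b)^\vee\otimes\det^{-1}$ of $\Ur(2)$. It contains the adjoint representation only if $a=b+2$, and then exactly once, namely as $(z_1y_1+z_2y_2)^b$ times the quadratic forms in $z$. The central element $A=1$ acts as multiplication by $z_1y_1+z_2y_2$ plus an operator that lowers the degree, and $I$ vanishes on its image. By induction on $b$, we may thus assume that $\Psi$ is a quadratic form in $z$ at each complex place. These quadratic forms are spanned by the coefficients of $\beta_v$, and $\Sc$ is spanned by $\Sc_\alg$. This gives the second claim.
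\end{proof}

\subsection{Algebraic Kernels}
The reason for passing from $H$ to $\Gb$ is the following vanishing result.

\begin{prop}\label{prop:vanish}
We have $H^{2r-1}(X,\Cb)=0$. Every class in $H^{2r}(X,\Cb)$ has a unique square integrable harmonic representative, whose coefficients are automorphic forms.
\end{prop}

\begin{proof}
If $X$ is not compact, then its Baily--Borel boundary has codimension
$$
c=\sum_\tau(p_\tau+q_\tau-1)=(2m-1)[F:\Qb]>[K:\Qb]\ge2r.
$$
In degrees less than $c$, the cohomology of $X$ equals the intersection cohomology of the compactification. By \cite{Lo88, SS90}, this is the space of square integrable harmonic forms. Whether or not $X$ is compact, these forms come from the discrete spectrum of $\Gb$ \cite{BG83}.

Consider a representation in that spectrum. Suppose that it is trivial on one non-compact factor $\mathrm{SU}(p_\tau,q_\tau)$. By strong approximation it is then trivial on all of them, so it only contributes invariant forms, and these have even degree. Otherwise, its component at each $\tau$ has no cohomology below the real rank $q_\tau$ \cite[\S V.3]{BW00}. By \eqref{eq:sign}, it then contributes nothing below degree $2r$.
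\end{proof}

Let $\eta$ be a closed $k$-form. By a \emph{primitive of $\eta$ modulo $\Qbar$}, we mean a $\Qbar$-linear map $\hat\eta$ from $(k-1)$-cycles to $\Cb/\Qbar$ such that $\hat\eta(\partial R)\equiv\int_R\eta$ for every $k$-chain $R$. This is a differential character in the sense of Cheeger and Simons \cite{CS85}. Pairs $(\eta,\hat\eta)$ can be pulled back under smooth maps, multiplied by locally constant $\Qbar$-valued functions, and pushed forward under finite coverings. Invariant pairs descend along finite Galois coverings, since $\Cb/\Qbar$ is a $\Qb$-vector space.

Let $l:\Cb\to\Qbar$ be a $\Qbar$-linear functional, and let $\varphi\in\Sc_\alg$. Define $\theta_l(\varphi)$ to be the square integrable harmonic form on $X$ whose periods are obtained by applying $l$ to those of $\theta(\varphi)$. This form is algebraic, and every $(2r-1)$-cycle on $X$ bounds. So it has exactly one primitive $\hat\theta_l(\varphi)$ modulo $\Qbar$. By (W1) and uniqueness, the map
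$$
\varphi\mapsto(\theta_l(\varphi),\hat\theta_l(\varphi))
$$
is $\Qbar$-linear, compatible with change of level, and $\Gb(\Ab_{F,f})$-equivariant.

For given $\varphi$, choose a $\Qbar$-basis $c_1,\dots,c_n$ of the span of the periods of $\theta(\varphi)$, and functionals $l_k$ dual to it. Then
\begin{equation}\label{eq:decomp}
[\theta(\varphi)]=\sum_kc_k[\theta_{l_k}(\varphi)]\quad\text{in }H^{2r}(X,\Cb).
\end{equation}

\section{Logarithms of $\pf$-Units}
In this section, we will move the kernels to the product of $Y$ and a real torus, and use them to compute $a'_\pf$.

Put $\Lambda=\frac1h\log\Oc^1$ and $C=\Rb^r/\Lambda$. For $z\in Z(\Ab)$, choose $a\in Z(K)$ generating the same ideal as $z_f^h$, and set $\cl(z):=\log z_\infty-\frac1h\log a$. This defines a homomorphism $\cl:Z(K)\backslash Z(\Ab)\to C$ that is trivial on the maximal compact subgroup of $Z(\Ab)$. It sends an element of $Z(K_\pf)$ with divisor $\Pf-\Pf^\sigma$ to $-x_\Pf$.

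Fix $\varphi\in\Sc_\alg$. Let $\tU=\prod\tU_\pf\subset H(\Ab_f)$ be a compact open subgroup that fixes $\varphi$ under $\rho_\psi$, and is so small that both $\tU$ and $U:=\pr\,\tU$ are neat. Let $P$ be the set of good split primes with $\tU_\pf=\GL_2(\Oc_\pf)$. It contains almost all split primes. Consider
$$
j:\tY:=H(K)\backslash H(\Ab)/\tU_\infty\tU\to Y\times C,\qquad g\mapsto(\pr\,g,\cl(\det g)).
$$
By \eqref{eq:Hasse}, $\tY$ is a principal bundle over a union of components of $Y$. Its group is the compact Lie group $Z(K)\backslash Z(\Ab)/(Z(\Ab)\cap\tU_\infty\tU)$, which $z\mapsto\cl(z^2)$ maps onto $C$ with finite kernel. So $j$ is a finite covering of a union of components.

Pull $\theta(\varphi)$ back to $H$ at a sufficiently deep level, and multiply it by $\kappa\circ\det$. By (W2), the result depends equivariantly on $\varphi$ for $\rho_\psi$, so it descends to $\tY$. Let $\Theta$ be its push-forward under $j$. The same steps turn $(\theta_l(\varphi),\hat\theta_l(\varphi))$ into a pair $(\Theta_l,\hat\Theta_l)$ on $Y\times C$.

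Write $t_x$ for translation by $x$ on $C$. Let $\vol$ be the invariant $r$-form on $C$ of total mass $1$, and $\iota_v$ the contraction with $\partial/\partial s_v$. We write the average of $\Theta$ over all translations as
\begin{equation}\label{eq:average}
\vartheta_0\wedge\vol+(-1)^r\sum_v\vartheta_v\wedge\iota_v\vol+\cdots,
\end{equation}
where $\vartheta_0$ and $\vartheta_v$ are forms on $Y$, and the omitted terms have degree at most $r-2$ along $C$. Define $\vartheta_{l,0}$ and $\vartheta_{l,v}$ from $\Theta_l$ in the same way.

Under $j$, averaging over $C$ corresponds to integrating over $Z(K)\backslash Z(\Ab)$. So by Proposition \ref{prop:phi}, $\vartheta_0$ is a non-zero multiple of $I(\beta\otimes\varphi)$, and $\vartheta_v=\pm i*_v\vartheta_0$ with a sign that does not depend on $\varphi$. \emph{We fix the orientations of the hyperbolic factors so that}
\begin{equation}\label{eq:orient}
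\vartheta_v=-i*_v\vartheta_0.
\end{equation}

\begin{prop}\label{prop:Hecke}
For $\pf\in P$, each of $\Theta$, $\Theta_l$ and $\hat\Theta_l$ is annihilated by
\begin{equation}\label{eq:ES}
T_\pf-\sqrt{\Np}\,\big(\psi(\Pf)\,t_{x_\Pf}^*+\psi(\Pf^\sigma)\,t_{-x_\Pf}^*\big).
\end{equation}
Furthermore, $\vartheta_{l,0}\in\Hc^r_\alg$ and $\vartheta_{l,v}\in\Hc^{r+1}_\alg$, and we have
\begin{equation}\label{eq:sum}
\vartheta_0=\sum_kc_k\vartheta_{l_k,0},\qquad\vartheta_v=\sum_kc_k\vartheta_{l_k,v}.
\end{equation}
\end{prop}

\begin{proof}
Write $x=x_\Pf$. The map $j$ sends the $\Np+1$ branches of the transpose of $\tT_\pf$ bijectively to those of $T_\pf\times t_x$. Transposing gives $j_*\tT_\pf=T_\pf t_{-x}^*j_*$. Likewise $j_*\langle\varpi\rangle=t_{-2x}^*j_*$. The first claim now follows from \eqref{eq:localHecke} and equivariance.

Averaging over $C$ turns \eqref{eq:ES} into $T_\pf-a_\pf$. The averages have uniform moderate growth, since they come from automorphic forms on $\Gb$. By Proposition \ref{prop:inpi}, their components lie in $\Hc^r$ and $\Hc^{r+1}$. Averaging does not change cohomology classes, so $\vartheta_{l,0}$ has algebraic periods. To be precise about the forms $\vartheta_{l,v}$, note that the algebraic classes in $H^{r-1}(C)$ are not the $\iota_v\vol$ but the contractions of $\vol$ with elements of $\Qbar\Lambda$. The assertion on the $\vartheta_{l,v}$ is to be read with respect to this structure. That is, if
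$$
\Xi:=\{\xi\in\Cb^r:\xi\cdot\Lambda\subset\Qbar\},
$$
then the K\"unneth formula gives
\begin{equation}\label{eq:xi}
\vartheta_{l,\xi}:=\sum_v\xi_v\vartheta_{l,v}\in\Hc^{r+1}_\alg\quad\text{for all }\xi\in\Xi,
\end{equation}
and only this form of the assertion is claimed and used. Finally, \eqref{eq:decomp} gives \eqref{eq:sum} in cohomology, and the spaces $\Hc^k$ inject into cohomology.
\end{proof}

\begin{prop}\label{prop:Stokes}
Let $\pf\in P$, let $\gamma$ be a $\pi$-cycle on $Y$, and let $\partial S=(T_\pf-a_\pf)\gamma$. Then for all $l$ and all $\xi\in\Xi$,
$$
\int_S\vartheta_{l,\xi}\equiv(\xi\cdot b_\pf)\int_\gamma\vartheta_{l,0}\pmod{\Qbar}.
$$
\end{prop}

\begin{proof}
By linearity, we may assume that $\xi$ is a primitive element of $\Hom(\Lambda,\Zb)$. Let $\Sigma\subset C$ be the subtorus it defines, oriented so that $\int_\Sigma\iota_v\vol=\xi_v$. For $c\in C$ and $x\in\Rb^r$, let $\Sigma_c=t_c\Sigma$, and let $R_{c,x}$ be the chain swept out by $\Sigma_{c+ux}$ for $0\le u\le1$. Then
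$$
\partial R_{c,x}=\Sigma_{c+x}-\Sigma_c,\qquad\int_{R_{c,x}}\vol=\xi\cdot x.
$$
Put $x=x_\Pf$ and $\alpha_\pm=\sqrt{\Np}\,\psi(\Pf)^{\pm1}$, so that $a_\pf=\alpha_++\alpha_-$. We evaluate the relation \eqref{eq:ES} for $\hat\Theta_l$ on the cycle $\gamma\times\Sigma_c$ and subtract $a_\pf\hat\Theta_l(\gamma\times\Sigma_c)$ from both sides. This yields
$$
\hat\Theta_l(\partial S\times\Sigma_c)=\sum_\pm\alpha_\pm\hat\Theta_l(\gamma\times\partial R_{c,\pm x}).
$$
All cycles here are boundaries, so
$$
\int_{S\times\Sigma_c}\Theta_l-(-1)^r\sum_\pm\alpha_\pm\int_{\gamma\times R_{c,\pm x}}\Theta_l\in\Qbar.
$$
The left side is a continuous function on the connected space $C$ with countably many values. So it is constant and equals its average. By \eqref{eq:average}, that average is $(-1)^r$ times
$$
\int_S\vartheta_{l,\xi}-(\alpha_+-\alpha_-)(\xi\cdot x)\int_\gamma\vartheta_{l,0}.
$$
Comparing with \eqref{eq:b} finishes the proof.
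\end{proof}

We can now prove the main result. For $r=1$ it is the formula \eqref{eq:intro}.

\begin{thm}\label{thm:main}
Let $K$ be a number field with a complex place, and $B$ a quaternion algebra over $K$ ramified at all real places. Let $\pi$ be a cuspidal representation of $B^\times/K^\times$ that is cohomological for trivial coefficients and attached to a Hecke character $\psi$ of a quadratic extension $L/K$. Then
$$
\Lambda_\pi=\Qbar\log\Oc^1.
$$
With the orientations fixed in \eqref{eq:orient}, the flux \eqref{eq:flux} at any good prime $\pf$ is given by
$$
a'_\pf=\begin{cases}
i\sqrt{\Np}\,\big(\psi(\Pf)-\psi(\Pf^\sigma)\big)\,\dfrac{\log u_\Pf}{h},&\pf=\Pf\Pf^\sigma\text{ splits in }L,\\[1ex]
0,&\pf\text{ is inert in }L,
\end{cases}
$$
where $u_\Pf\in L$ has norm $1$ and generates $(\Pf/\Pf^\sigma)^h$.
\end{thm}

\begin{proof}
Let $\pf_0$ be a good split prime. Choose $\varphi$ as in Proposition \ref{prop:phi}, and $\tU$ so that $\pf_0\in P$. Then $\vartheta_0\neq0$.

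By \eqref{eq:xi}, we have $\vartheta_{l,\xi}\in\Hc^r_\alg\otimes\Ec$ for $\xi\in\Xi$. Integrating the first factor over a $\pi$-cycle $\gamma$ gives a linear map $e_{l,\gamma}:\Xi\to\Ec$. Propositions \ref{prop:flux} and \ref{prop:Stokes} show that
\begin{equation}\label{eq:key}
e_{l,\gamma}(\xi)\cdot a'_\pf\equiv(\xi\cdot b_\pf)\int_\gamma\vartheta_{l,0}\pmod{\Qbar}\qquad\text{for all }\pf\in P.
\end{equation}
By \eqref{eq:sum}, there is a pair $(l,\gamma)$ with $\int_\gamma\vartheta_{l,0}=1$. Let $e$ be the corresponding map, so that
\begin{equation}\label{eq:e}
e(\xi)\cdot a'_\pf\equiv\xi\cdot b_\pf\pmod{\Qbar}\qquad\text{for all }\pf\in P.
\end{equation}
Proposition \ref{prop:trans}(2) implies that $e$ is injective. Both $\Xi$ and $\Ec$ have dimension $r$ over $\Qbar$, so $e$ is bijective. Using Proposition \ref{prop:trans}(2) again, we see that no non-zero element of $\Ec$ pairs into $\Qbar$ with all $a'_\pf$, $\pf\in P$.

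Comparing \eqref{eq:key} and \eqref{eq:e} therefore gives $e_{l,\gamma}=(\int_\gamma\vartheta_{l,0})\,e$ for all $l$ and $\gamma$. In other words, $\vartheta_{l,\xi}=*_{e(\xi)}\vartheta_{l,0}$ for all $l$. Now \eqref{eq:sum} yields
$$
\sum_v\xi_v\vartheta_v=*_{e(\xi)}\vartheta_0.
$$
The forms $*_v\vartheta_0$ are linearly independent, so \eqref{eq:orient} forces $e(\xi)=-i\xi$. Hence $\Ec=\Xi$, which means $\Lambda_\pi=\Qbar\Lambda$. Equation \eqref{eq:e} then reads $a'_\pf=ib_\pf$ for all $\pf\in P$, and in particular for $\pf_0$.

Finally, let $\pf$ be a good inert prime. Choose $U=U_\pf U^\pf$ with $\pi^U\neq0$ and with $\chi\circ\Nrd$ trivial on $U$. Then $\chi\circ\Nrd$ is a locally constant function on $Y$ with values $\pm1$. Let $J$ denote multiplication by it, on forms and on chains. It commutes with $\partial$ and $*_v$, and anticommutes with $T_\pf$. Since $\pi\otimes(\chi\circ\Nrd)=\pi$, it preserves $\Hc^r_\alg$ and the $\pi$-cycles. If $\partial S=T_\pf\gamma$, then $\partial(-JS)=T_\pf J\gamma$. Replacing $(\omega,\gamma,S)$ by $(J\omega,J\gamma,-JS)$ changes the sign of the left side of \eqref{eq:flux} and fixes the right side. So $a'_\pf=0$.
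\end{proof}

The first assertion of the theorem is what the conjecture of \cite{PV21} predicts in degree $r+1$, with coefficients in $\Qbar$. The second assertion goes beyond that conjecture, and combines with Proposition \ref{prop:trans}(1) to give the following.

\begin{cor}
Let $\omega\in\Hc^r_\alg$, and let $\gamma$ be a $\pi$-cycle with $\int_\gamma\omega\neq0$. Then the fluxes of $\omega$ through chains bounding the cycles $(T_\pf-a_\pf)\gamma$ span an infinite-dimensional $\Qbar$-subspace of $\Cb^r/\Lambda_\pi$. In particular, if $\eta\in\Hc^{r+1}_\alg$ is non-zero, then no primitive of $\eta$ modulo $\Qbar$ is annihilated by $T_\pf-a_\pf$ for almost all $\pf$.
\end{cor}

\begin{proof}
The first claim is immediate. For the second, choose a $\pi$-cycle $\gamma$ such that integrating the first factor of $\eta\in\Hc^r_\alg\otimes\Ec$ over $\gamma$ gives some $\xi\neq0$. Any primitive of $\eta$ takes the value $i\xi\cdot b_\pf$ on $(T_\pf-a_\pf)\gamma$ for almost all split $\pf$. By Proposition \ref{prop:trans}(2), this value is non-zero in $\Cb/\Qbar$ for infinitely many $\pf$.
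\end{proof}

\begin{rmk}\label{rmk:general}
The vector $a'_\pf$ is the gradient at $t=0$ of
$$
\sqrt{\Np}\,\big(\psi(\Pf)e^{it\cdot x_\Pf}+\psi(\Pf^\sigma)e^{-it\cdot x_\Pf}\big).
$$
This is a system of Hecke eigenvalues for $t$ in a lattice in $\Rb^r$. So the flux computes the derivative of a family that exists only at discrete parameters, just as the coefficients in \cite{Li17} are derivatives of a family of Eisenstein series.

Proposition \ref{prop:flux} defines $a'_\pf$ for non-dihedral $\pi$ as well. We expect it to be the Beilinson regulator of a class in the adjoint motivic cohomology that is integral away from $\pf$, and whose boundary at $\pf$ is proportional to the traceless part of Frobenius, as for the classes of Flach \cite{Fl92}. We do not prove this.
\end{rmk}

\end{document}
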